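\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\Hy}{\mathcal H}
\newcommand{\MD}{\mathcal M^{\Delta}}
\newcommand{\AD}{\mathcal A^{\Delta}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Necessary and sufficient Razumikhin conditions for stability of hybrid systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
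\maketitle

\begin{abstract}
The Razumikhin theorem of Liu and Teel certifies stability of a hybrid system with memory by a function of finitely many variables, but many stable systems have no such function. We show that the method becomes exact when the function may also depend on the state of a finite-dimensional filter, taken from an explicit family that is independent of the dynamics. For nonlinear systems with regular data, asymptotic stability of a compact set is equivalent to a finite-time bound together with the existence of such a function for each range of amplitudes. For homogeneous systems, and for systems of linear growth with stable limits at zero and infinity, stability is equivalent to the existence of one global function. The number of filter states needed is linear in a robustness gain, and this order is optimal. We also exhibit stable systems for which no finite-dimensional filter yields a global function.
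\end{abstract}

\begin{IEEEkeywords}
Hybrid systems, time delay, functional inclusions, Razumikhin functions, converse theorems.
\end{IEEEkeywords}

\section{Introduction}

Sampling, resets and communication delays lead to models that flow, jump and depend on their past. The state of such a model is infinite-dimensional. The appeal of Razumikhin's method \cite{hale} is that it nevertheless proves stability with a function on a Euclidean space. The price is conservatism: the method does not apply even to the exponentially stable equation $\dot x(t)=-x(t-1)$.

Liu and Teel \cite[Theorem 1]{LT} proved a Razumikhin theorem for hybrid systems with memory, in a framework \cite{LTwell} that extends the hybrid inclusions of \cite{GST}. It has been followed by further Razumikhin-type theorems \cite{LiuSun}, invariance principles \cite{LTinv}, and conditions for input-to-state stability that allow nonstrict decrease \cite{RenXiong}. These give sufficient conditions. The recent work \cite{Wang} on necessity concerns integral input-to-state stability and uses functionals on the space of memory arcs.

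More is known without hybrid dynamics. Efimov and Aleksandrov \cite{Efimov} characterize, for a class of retarded equations, when the classical method applies. Gielen, Lazar and Rakovi\'c \cite{Gielen} obtain necessary and sufficient Razumikhin-type conditions for delay difference equations by imposing the inequality on longer segments of solutions. For linear time-invariant delay equations, quadratic functionals built from sufficiently many Legendre coefficients are known to be necessary \cite{Bajodek}. We are not aware of a converse Razumikhin theorem for hybrid systems with memory.

The purpose of this note is to turn \cite[Theorem 1]{LT} into an exact criterion and to determine the cost of doing so. We keep the Razumikhin inequalities and the size of the memory, and let the function depend also on the state of a delay-free filter driven by $x$. Checking the inequalities requires no solutions of the system. The resulting conditions are sufficient (Theorem~\ref{thm:suff}). They are necessary on each range of amplitudes, with no growth assumption (Theorem~\ref{thm:range}), and globally necessary for homogeneous systems and systems with stable limits (Theorem~\ref{thm:iff}). If the system has gain $\gamma$ with respect to errors in its memory, then $O(\gamma)$ filter states suffice (Theorem~\ref{thm:gain}). Theorem~\ref{thm:sharp} shows that this order is optimal, and that the global converse is false for general stable systems, even with nonlinear filters tailored to the system.

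\section{Preliminaries}

\emph{Notation:} $|\cdot|$ is the Euclidean norm and $|x|_\W$ is the distance from $x$ to a nonempty closed set $\W$. The classes $\K_\infty$ and $\KL$ are as in \cite{GST}. We fix a memory size $\Delta\in[0,\infty)$ and put $P:=\Delta+2$ and $J:=\lfloor\Delta\rfloor+1$.

\subsection{Hybrid systems with memory}

We use the setting of \cite{LT}. A hybrid arc $x$ is defined on a set $\dom x=\bigcup_j I^j\times\{j\}$ containing $(0,0)$, where $j$ runs through consecutive integers and each interval $I^{j+1}$ begins where $I^j$ ends. Each \emph{piece} $x(\cdot,j)$ is locally absolutely continuous. Elapsed time is measured by $t+j$. The parts with $t+j\le0$ and $t+j\ge0$ are the \emph{memory part} and the \emph{forward part}. The \emph{length} of $x$ is $\sup(t+j)$, and $x$ is \emph{complete} if this is infinite. To \emph{restart} $x$ at a point is to move the origin of its domain there.

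The set $\MD$ consists of the arcs $\phi$ of length zero with compact domain whose first point $(s,k)$ has $s+k\in[-\Delta-1,-\Delta]$. Such an arc has at most $J$ jumps. Convergence in $\MD$ is Hausdorff convergence of graphs. For a function $V$ we write $\ov V(\phi):=\max_{\dom\phi}V\circ\phi$, and $\|\phi\|_\W:=\max_{\dom\phi}|\phi|_\W$. The arc $\AD_{[t,j]}x\in\MD$ is the shortest segment of $x$ that ends at $(t,j)$ and lasts at least $\Delta$, restarted at $(t,j)$.

A system $\Hy=(\C,\F,\D,\G)$ consists of sets $\C,\D\subseteq\MD$ and maps $\F,\G:\MD\rightrightarrows\R^n$. Its \emph{flow graph} is $\{(\phi,f):\phi\in\C,\ f\in\F(\phi)\}$, and its \emph{jump graph} is defined likewise from $\D$ and $\G$.

\begin{defn}
An arc $x$ with $\AD_{[0,0]}x\in\C\cup\D$ is a \emph{solution} if, in its forward part,
\begin{itemize}
\item[(S1)] $(\AD_{[t,j]}x,\dot x(t,j))$ is in the flow graph for each $j$ and almost all $t$;
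\item[(S2)] $(\AD_{[t,j]}x,x(t,j+1))$ is in the jump graph at each jump.
\end{itemize}
The set $\W$ is \emph{$\KL$ pre-asymptotically stable} if, for some $\beta\in\KL$, every solution obeys $|x(t,j)|_\W\le\beta(\|\AD_{[0,0]}x\|_\W,t+j)$ in its forward part.
\end{defn}

By a standard argument \cite[Appendix C.6]{khalil}, such a $\beta$ exists if solutions are uniformly stable, uniformly bounded and uniformly convergent with respect to $\W$.

\begin{assum}\label{as:reg}
The flow and jump graphs are closed in $\MD\times\R^n$, $\F$ has convex values, and $\F$, $\G$ are bounded on uniformly bounded subsets of $\C$, $\D$. If $(\phi,f)$ is in one of the graphs, then so is $(\AD_{[0,0]}\phi,f)$.
\end{assum}

The first sentence is a version of the basic conditions of \cite{LTwell}, with closedness required on all of $\MD$ and not only on Lipschitz arcs. The second holds whenever the data ignore the values older than those a solution presents to them.

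\subsection{Perturbed solutions}

To accommodate timers and logic variables, we split $x=(\xi,q)\in\R^{n_1}\times\R^{n_2}$. The case $n_2=0$, $\xi=x$, is allowed.

\begin{defn}
Let $d\ge0$ and $\eta\in(0,1]$. An arc $\phi\in\MD$ is \emph{$(d,\eta)$-close} to $x$ at $(t,j)$ if $|\phi_\xi(0,0)-\xi(t,j)|\le d$, $|\phi_q(0,0)-q(t,j)|\le\eta$, and for each $(s,k)\in\dom\phi$ there is $(t',j+k)\in\dom x$ with
\[
t'\le t,\qquad |t'-t-s|\le\eta,\qquad |\phi_\xi(s,k)-\xi(t',j+k)|\le d .
\]
The arc $x$ is a \emph{$(d,\eta)$-solution} if, at almost every flow time (at every jump) of its forward part, there is $(\phi,f)$ in the flow graph (jump graph) such that $\phi$ is $(d,\eta)$-close to $x$, and $f$ differs from $\dot x(t,j)$ (from $x(t,j+1)$) by at most $d$ in $\xi$ and $\eta$ in $q$. We call $(\phi,f)$ a \emph{witness}.
\end{defn}

We write $\|\xi\|_{t,j}$ for the maximum of $|\xi(t',j')|$ over $t+j-P\le t'+j'\le t+j$. A system \emph{ignores the past of $q$} if its graphs are invariant under changes of $\phi_q$ that preserve $\phi_q(0,0)$. This is vacuous if $n_2=0$. The next lemma is a variant of the compactness results in \cite{GST,LTwell}.

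\begin{lem}\label{lem:limit}
Let $\Hy$ and $\Hy_i$ ignore the past of $q$, and let $\Hy$ satisfy Assumption~\ref{as:reg}. Suppose that every subsequential limit of points of the flow (jump) graphs of the $\Hy_i$ is in the flow (jump) graph of $\Hy$. Let $x_i$ be $(d_i,\eta_i)$-solutions of $\Hy_i$ with compact domains and $d_i,\eta_i\to0$. Suppose that, for each $\theta$, $x_i$ and $\dot x_i$ are bounded on $-P\le t+j\le\theta$ uniformly in $i$. Then, on $t+j\ge-P$, a subsequence converges graphically to an arc $x$, and the lengths converge. Unless it has length zero, $x$ is a solution of $\Hy$.
\end{lem}

\begin{proof}
Pass to a subsequence along which the endpoints of each piece converge in the extended reals. The Arzel\`a--Ascoli theorem and a diagonal argument give $x$.

Consider witnesses $(\phi_i,f_i)$, all of the same kind, at points $(t_i,j)\to(t,j)$. We may take the $q$-component of $\phi_i$ constant. Along a subsequence, $f_i\to f$ and $\dom\phi_i$ converges to the domain $E$ of an arc in $\MD$. By closeness, $\phi_i$ converges to $(\xi(t+\cdot,j+\cdot),q(t,j))$ on $E$. The hypotheses, with the last sentence of Assumption~\ref{as:reg}, put $(\AD_{[t,j]}x,f)$ in the corresponding graph of $\Hy$.

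This proves (S2), and also $\AD_{[0,0]}x\in\C\cup\D$ if the length is positive. It further shows that, for $t$ interior to a forward flow interval and $\eps>0$, $\dot x_i$ is within $\eps$ of $\F(\AD_{[t,j]}x)$ almost everywhere in a fixed neighborhood of $t$, for all large $i$. This set is closed and convex, so difference quotients of $x$ near $t$ are within $\eps$ of it as well. Letting $\eps\to0$ gives (S1).
\end{proof}

\section{Razumikhin conditions for asymptotic stability}

We first state the conditions and prove their sufficiency. We then give one construction, from which all the converse results follow, and finally show that these results are sharp.

\subsection{Sufficient conditions by filtered Razumikhin functions}

\begin{defn}
A \emph{filter with $m$ states} is given by a closed set $Z\subseteq\R^m$ and equations
\[
\dot z=a(x,z)\ \text{ during flows},\qquad z^+=b(x,z,x^+)\ \text{ at jumps},
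\]
with $a$ locally Lipschitz, which have a solution in $Z$ along every arc $x$ with compact domain and from every initial value in $Z$. An arc $(x,z)$ in $\R^n\times Z$ that obeys them throughout its domain is a \emph{run}, or a \emph{lift} of $x$.

A \emph{flow pair} is a pair $(\psi,\tilde f)$, where $(\phi,f)$ is in the flow graph, $\psi$ is a lift of $\phi$, and $\tilde f=(f,a(\psi(0,0)))$. A \emph{jump pair} $(\psi,\tilde g)$ is defined likewise, with $\tilde g=(g,b(\psi(0,0),g))$.
\end{defn}

\begin{defn}\label{def:raz}
Let $0\le c_-<c_+\le\infty$. A $C^1$ function $V:\R^{n+m}\to[0,\infty)$ satisfies the \emph{Razumikhin conditions between $c_-$ and $c_+$} if there are continuous $p,\rho,\alpha_3:[0,\infty)\to[0,\infty)$, with $p(s)>s$, $\rho(s)<s$ and $\alpha_3(s)>0$ for $s>0$, such that the following hold whenever $\ov V(\psi)\le c_+$ and $Y=\psi(0,0)$:
\begin{itemize}
\item[(R1)] $\nabla V(Y)\cdot\tilde f\le-\alpha_3(V(Y))$ for all flow pairs with $V(Y)>c_-$ and $p(V(Y))\ge\ov V(\psi)$;
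\item[(R2)] $V(\tilde g)\le\max\{c_-,\rho(\ov V(\psi))\}$ for all jump pairs.
\end{itemize}
We call $V$ a \emph{global Razumikhin function} if $c_-=0$, $c_+=\infty$, and there are $\alpha_1,\alpha_2\in\K_\infty$ such that $V(x,z)\ge\alpha_1(|x|_\W)$ on $\R^n\times Z$ and each $\phi\in\C\cup\D$ has a lift with $\ov V\le\alpha_2(\|\phi\|_\W)$.

We call $V$ a \emph{Razumikhin function of range $(r,R)$} if $0<c_-<c_+<\infty$ and, on $\R^n\times Z$: $V\le c_-$ implies $|x|_\W\le r$; $x$ is bounded on $\{V\le c_+\}$; and each $\phi\in\MD$ with $|\phi|\le R$ and $|\dot\phi|\le R$ has a lift with $\ov V<c_+$.
\end{defn}

\begin{lem}\label{lem:comp}
Let $V$ satisfy the Razumikhin conditions between $c_->0$ and $c_+<\infty$. There is $\kappa>0$ with the following property. If $Y=(x,z)$ is a run, $x$ satisfies (S1)--(S2), and $\ov V(\AD_{[0,0]}Y)\le c$ with $c\in[c_-,c_+)$, then in the forward part
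\[
V(Y(t,j))\le\max\{c_-,\,c-\kappa(t+j)\}.
\]
\end{lem}

\begin{proof}
Choose $\kappa$ such that $p(s)\ge s+\kappa P$, $\rho(s)\le s-\kappa P$ and $\alpha_3(s)\ge\kappa$ on $[c_-,c_+]$. Let $w(\theta):=\max\{c_-,c-\kappa\max(\theta,0)\}$, which is $\kappa$-Lipschitz. We prove $V\le w(t+j)$ by induction over the pieces.

Suppose it holds up to a jump at $t+j=\theta$. Then $\ov V\le\min\{c,w(\theta)+\kappa(\Delta+1)\}$ there. By (R2), the value after the jump is at most $\max\{c_-,w(\theta)-\kappa\}=w(\theta+1)$.

Suppose that $V-w$ becomes positive during a flow. For small $e\in(0,\min\{\kappa,c_+-c\})$, let $t_2$ be the first time at which it equals $e$, and $t_1$ the last earlier time at which it vanishes. On $(t_1,t_2)$ we have $V>c_-$, $\ov V\le c_+$ and $\ov V\le w+\kappa P\le p(V)$. Hence $\dot V\le-\kappa\le\dot w$ almost everywhere on this interval, a contradiction.
\end{proof}

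\begin{thm}\label{thm:suff}
If some filter admits a global Razumikhin function, then $\W$ is $\KL$ pre-asymptotically stable.
\end{thm}

\begin{proof}
Given a solution with initial data $\phi$, take the lift of $\phi$ from Definition~\ref{def:raz} and continue the filter along the solution. Lemma~\ref{lem:comp} applies for all $0<c_-<c_+<\infty$. It gives $\alpha_1(|x(t,j)|_\W)\le\alpha_2(\|\phi\|_\W)$. If $\alpha_2(\|\phi\|_\W)<c_+$, it also gives $\alpha_1(|x(t,j)|_\W)\le c_-$ for $t+j\ge c_+/\kappa$.
\end{proof}

\begin{rem}
For $m=0$ this is \cite[Theorem 1]{LT}, with the $\K_\infty$ bounds on $V$ imposed on all of $\R^n$. In general, (R1)--(R2) are the inequalities of that theorem for the system augmented by the filter. What is new is their necessity.
\end{rem}

\subsection{Construction of filtered Razumikhin functions}\label{sec:con}

Three known ideas enter the construction: replacing a delay by a finite-dimensional system \cite{Repin}, reading Razumikhin conditions as a small-gain property \cite{Teel}, and smoothing a value function of an inflated system, as in \cite{CTG}. The main difficulty is that finitely many filter states cannot determine an arbitrary memory arc. We therefore make $V$ large wherever $\xi$ oscillates rapidly. The Razumikhin premise then forces the memory to be nearly Lipschitz, and such an arc is nearly determined by its samples.

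Let $N>P$ be an integer and $h:=P/N$. Fix a smooth $P$-periodic function $\chi\ge0$ that vanishes on $[h,P]$ and has $\int_0^h\chi=\ln(1/h)$. The filter $\Sigma_N$ has states $y\in\R^{n_1}$, $u=(u_0,\dots,u_{N-1})\in(\R^{n_1})^N$, $v_1,\dots,v_J\in(\R^{n_1})^{N+1}$ and timers $\tau_0,\dots,\tau_J\ge0$. With $v_0:=(\xi,u)$ and $1\le l\le J$, its equations are
\begin{equation}\label{eq:filter}
\begin{aligned}
\dot y&=(\xi-y)/h, & \dot u_i&=\chi(\tau_0-ih)(\xi-u_i), & \dot\tau_0&=1, & \dot v_l&=-v_l, & \dot\tau_l&=0,\\
y^+&=\xi^+, & u_i^+&=0, & \tau_0^+&=0, & v_l^+&=v_{l-1}, & \tau_l^+&=\tau_{l-1}.
\end{aligned}
\end{equation}
It has $(J+1)(n_1N+n_1+1)$ states and does not depend on $\C,\F,\D,\G$. A \emph{slot} for $u_i$ is a flow interval of duration $h$ in which $\tau_0$ runs through $[ih,(i+1)h]$ modulo $P$. A slot replaces $u_i$ by
\begin{equation}\label{eq:slot}
h\,u_i+(1-h)\cdot(\text{a weighted mean of $\xi$ over the slot}),
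\end{equation}
and $u_i$ is constant between its slots within a piece.

We write $Y=(x,z)=(Y',Y'')$, where $Y'=(\xi,y,u,v)$ and $Y''$ collects $q$ and the timers. Given $L\ge1$, put $\Lambda:=64L$. Let $\nu_0(Y)$ be the largest of $|\xi-y|/(\Lambda h)$ and the norms of the $\R^{n_1}$-blocks of $u,v_1,\dots,v_J$. Then $\nu(Y):=\max\{|\xi|,\nu_0(Y)\}$ is a norm of $Y'$.

\begin{lem}\label{lem:filter}
There is $T_1>0$ with the following property. On a run from $Y_a$ to $Y_b$ with $|\xi|\le A$ and $|\dot\xi|\le\Lambda A$, we have $\nu(Y_b)\le A+\nu_0(Y_a)$. If the run lasts at least $T_1$, then $\nu(Y_b)\le A+\nu_0(Y_a)/64$.
\end{lem}

\begin{proof}
The variable $e=\xi-y$ obeys $\dot e=\dot\xi-e/h$ and $e^+=0$. For given timers, $(e,u,v)$ thus solves a linear system with inputs $\xi$ and $\dot\xi$. Its response from the zero state has $\nu_0\le A$. Along its free response, $\nu_0$ does not increase, vanishes after $J+1$ jumps, and falls by a factor $64$ during any flow of a certain fixed duration. A sufficiently long run contains $J+1$ jumps or such a flow.
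\end{proof}

Now fix $c_*\ge0$. Let $I:=(0,\infty)$ if $c_*=0$, and $I:=[c_*,40c_*]$ otherwise. For the rest of this subsection we suppose that there are $L\ge1$, $K\ge32$, $T>0$ and $\eps,\eta\in(0,1]$ such that, for every $c\in I$:
\begin{itemize}
\item[(H1)] if $(\phi,f)$ is in the flow or jump graph and $|\phi_\xi|\le c$, then $|f_\xi|\le Lc$;
\item[(H2)] if an $(\eps c,\eta)$-solution has compact domain, length $\theta\le T+1$, and $|\xi|,|\dot\xi|\le2Lc$ for $t+j\ge-P$, then it ends with $|\xi|\le c/64$, provided that $\theta\ge T$ or $\|\xi\|_{0,0}\le c/K$.
\end{itemize}
We take any $N$ as follows, and define $T_2$ and $\lambda$ by
\begin{equation}\label{eq:N}
N\ge512PL/\eps,\qquad T_2:=T+T_1+P+1,\qquad e^{\lambda T_2}=3/2 .
\end{equation}
In particular $8\Lambda h\le\eps$. Two small constants are chosen last, first $\delta\le1/(4K)$ and then $\delta'<\delta/2$. Constants in $O(\cdot)$ may depend on everything fixed so far, but not on $\delta$, $\delta'$, $c$ or the arcs considered. Let
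\[
B_c:=\{Y:\ \nu(Y)<\delta c,\ |q|<\delta,\ \max\nolimits_l|\tau_l|<\delta\}.
\]
Call a run \emph{full} if it starts with $\tau_0=0$ and has at least $J$ jumps.

\begin{defn}
A \emph{path} is an arc $Y$ in $\R^{n+m}$ with compact domain, together with a \emph{level} $c(t,j)=c_0e^{-\lambda(t+j)}$ on its forward part, where $c_0>10c_*$, such that:
\begin{itemize}
\item[(P1)] the memory part is the sum of a constant vector in $B_{c_0}$ and a full run with $\nu<c_0/(4K)$ and $|\dot\xi|\le c_0$;
\item[(P2)] forward flows are piecewise $C^1$, the timers have the velocities in \eqref{eq:filter}, and for each one-sided derivative $\dot Y(t,j)$ there is a flow pair with $\ov\nu(\psi)<c$, $Y(t,j)-\psi(0,0)\in B_c$ and $\dot Y(t,j)-\tilde f\in B_c$;
\item[(P3)] at each forward jump there is a jump pair with $\ov\nu(\psi)<c$, $Y(t,j)-\psi(0,0)\in B_c$ and $Y(t,j+1)-\tilde g\in B_c$.
\end{itemize}
Here $c=c(t,j)$.
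\end{defn}

A path remains a path if it is stopped early or if $c_0$ is increased. The pairs used at different times need not be related to one another. The next lemma shows that they nevertheless stay close to the actual past of the path.

\begin{lem}\label{lem:path}
If $\delta$ is small enough, every path with final level $c\in I$ has the following properties.
\begin{itemize}
\item[(a)] Let $3c/2\in I$. When restarted at a forward point at most $T+1$ before its end, its $x$-component is an $(\eps c,\eta)$-solution with $|\xi|,|\dot\xi|\le2Lc$ for $t+j\ge-P$.
\item[(b)] If $3c\in I$, the path ends with $\nu\le c/8$.
\end{itemize}
\end{lem}

\begin{proof}
Call a point \emph{recent} if it is at most $T_2$ before the end. Recent forward points have levels in $[c,3c/2]$. By (P1)--(P3) and (H1), at recent points we have $|\xi|,|\dot\xi|\le2Lc$, and also $\nu\le2c$ except possibly just after a final jump. Moreover, at recent points the path obeys \eqref{eq:filter} up to additive errors $O(\delta c)$ in the equations for $(y,u,v)$. Throughout the path, the timers flow exactly and jump with errors $O(\delta)$.

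(a) Let $\psi=(\phi,\zeta)$ be the run given by (P2) or (P3) at a point $(t,j)$ at most $T+1$ before the end. It suffices to show that $\phi$ is $(\eps c,\eta)$-close to $x$ at $(t,j)$, since the other errors are $O(\delta c)$ in $\xi$ and $O(\delta)$ in $q$.

Since $\ov\nu(\psi)<3c/2$, along $\psi$ we have $|\xi-y|\le\frac32\Lambda hc$, and hence $|\dot y|\le\frac32\Lambda c$. Therefore
\begin{equation}\label{eq:osc}
|\phi_\xi(s,k)-\phi_\xi(s',k)|\le\tfrac{15}2\Lambda hc\qquad\text{if }|s-s'|\le3h .
\end{equation}

\emph{Time domains.} Fix $(s,-l)\in\dom\phi$, so that $0\le l\le J$. Let $[s_0,s_1]$ be the interval of piece $-l$ of $\psi$, and $[t_0,t_1]$ that of piece $j-l$ of the path. The latter exists by (P1). The value of $\tau_l$ in $\psi(0,0)$ is at least $s_1-s_0$, with equality unless this is the oldest piece of $\psi$. The value of $\tau_l$ in $Y(t,j)$ is $t_1-t_0+O(\delta)$. The two values differ by less than $\delta$. Adding the durations of the later pieces gives $t_1=t+s_1+O(\delta)$, and hence
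\[
t':=\max\{t_0,\,t_1+s-s_1\}=t+s+O(\delta).
\]
In particular $(t',j-l)$ is recent. The values of $\tau_0$ in $\psi(s,-l)$ and $Y(t',j-l)$ differ by $O(\delta)$.

\emph{Values.} The component $v_l$ of $\psi(0,0)$ is $e^{s_1}$ times the value of $(\xi,u)$ in $\psi(s_1,-l)$. Up to $O(\delta c)$, the component $v_l$ of $Y(t,j)$ is $e^{t_1-t}$ times the value of $(\xi,u)$ in $Y(t_1,j-l)$. So the values of $(\xi,u)$ at the ends of the two pieces differ by $O(\delta c)$.

If $s_1-s\le3h$, we compare through these end values of $\xi$. By \eqref{eq:osc} and $|\dot\xi|\le2Lc$,
\[
|\phi_\xi(s,-l)-\xi(t',j-l)|\le\tfrac{15}2\Lambda hc+6Lhc+O(\delta c).
\]
If $s_1-s>3h$, then $[s+h/2,s+5h/2]$ contains a slot of $\psi$ for some $u_i$. For small $\delta$, the path has a slot for the same $u_i$ in $[t',t'+3h]\cap[t_0,t_1]$. No later slot for $u_i$ begins in either piece, because $t_1-t'\le s_1-s\le P-1$. By \eqref{eq:slot}, the end value of $u_i$ on $\psi$ is within $3hc+\frac{15}2\Lambda hc$ of $\phi_\xi(s,-l)$. The end value on the path is within $4hc+6Lhc+O(\delta c)$ of $\xi(t',j-l)$.

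Since $7+6L<\Lambda/2$, in both cases $|\phi_\xi(s,-l)-\xi(t',j-l)|\le8\Lambda hc\le\eps c$ for small $\delta$. This proves (a).

(b) Stop the path at a recent forward point, of level $c'\in[c,3c/2]$. If the stopped path has length at least $T$, restart it between $T$ and $T+1$ before its end. Otherwise $c_0\le3c'/2$, and (P1) gives $\nu\le c_0/(2K)\le c'/K$ on the memory part. In both cases (a) and (H2) apply at level $c'$. Thus $|\xi|\le c'/64\le c/32$ at every recent forward point. There we also have $|\dot\xi|\le2Lc=\Lambda c/32$.

If the path has length at least $T_1$, apply Lemma~\ref{lem:filter} from a point between $T_1$ and $T_1+1$ before the end, where $\nu\le2c$. Otherwise apply it from $(0,0)$, where $\nu\le c/32$. The errors in \eqref{eq:filter} contribute $O(\delta c)$, by linearity and because the free response does not increase. The final value of $\nu$ is therefore at most $c/32+c/32+O(\delta c)\le c/8$.
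\end{proof}

We now define the function. Let
\[
V_0(Y):=\inf\{c>c_*:\ \text{a path with final level $c$ ends at }Y\}.
\]
Every $c>V_0(Y)$ is the final level of such a path. A sufficiently small translate of a path is a path. Indeed, (P1)--(P3) are open conditions, apart from the timer velocities, which translation preserves, and the triples $(Y,\dot Y,c)$ in (P2) form a compact set. Hence $V_0$ is upper semicontinuous. A full run with $Y'\equiv0$ can end with any $q$ and any nonnegative timers. So paths of length zero give
\begin{equation}\label{eq:up}
V_0(Y)\le\max\{10c_*,\,\nu(Y)/\delta\}\qquad\text{if all timers exceed }-\delta .
\end{equation}

Let $\mathcal U$ be the set on which all timers exceed $-\delta/2$. Put
\[
\sigma(Y):=(|Y'|^2+c_*^2)^{1/2},\qquad \Theta_\omega Y:=(Y'+\sigma(Y)\omega',\ Y''+\omega'').
\]
Take a smooth probability density $\pi$ supported in $\{|\omega|\le\delta'\}$. Take also a smooth convex function $H\ge0$ on $[0,\infty)$ that vanishes exactly on $[0,1]$ and has $H(2)=1$. For $Y\in\mathcal U$ and $c>0$ define
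\[
\Phi(Y,c):=\int H\big(V_0(\Theta_\omega Y)/c\big)\,\pi(\omega)\,d\omega,\qquad V(Y):=\inf\{c>0:\Phi(Y,c)\le1\}.
\]
Then $V(Y)\le c$ if and only if $\Phi(Y,c)\le1$, and
\begin{equation}\label{eq:sand}
\inf_{|\omega|\le\delta'}V_0(\Theta_\omega Y)\le2V(Y)\le\sup_{|\omega|\le\delta'}V_0(\Theta_\omega Y).
\end{equation}

\begin{lem}\label{lem:V}
Let $c_-:=2c_*$. Let $c_+:=6c_*$ if $c_*>0$, and $c_+:=\infty$ otherwise. If $\delta'$ is small enough, then:
\begin{itemize}
\item[(a)] $V$ is positive and smooth where $\sigma>0$, and vanishes where $\sigma=0$;
\item[(b)] $V(Y)\le c$ implies $\nu(Y)\le c/3$, for each real $c>0$ with $c_-\le c\le c_+$;
\item[(c)] (R1) and (R2) hold with $p(s)=2s$, $\alpha_3(s)=\lambda s$ and $\rho(s)=e^{-\lambda}s$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $V_0\ge c_*$. If $c_*=0$, Lemma~\ref{lem:path}(b) gives $V_0\ge8\nu$. Together with \eqref{eq:up}, this bounds $V_0(\Theta_\omega Y)$ between positive constants locally on $\{\sigma>0\}$. There $V>0$ and $\Phi(Y,V(Y))=1$. The substitution $\omega\mapsto\Theta_\omega Y$ moves all dependence on $Y$ into a smooth kernel, so $\Phi$ is smooth there. By convexity $sH'(s)\ge H(s)$, whence
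\begin{equation}\label{eq:dc}
-c\,\partial_c\Phi(Y,c)\ge1\qquad\text{at }c=V(Y).
\end{equation}
The implicit function theorem shows that $V$ is smooth. If $\sigma(Y)=0$, then $V(Y)=0$ by \eqref{eq:up} and \eqref{eq:sand}.

(b) By \eqref{eq:sand}, some $\Theta_\omega Y$ ends a path with final level $13c/6$. Lemma~\ref{lem:path}(b) applies at this level. It gives $\nu(Y)\le13c/48+O(\delta')(\nu(Y)+c)$, and so $\nu(Y)\le c/3$.

(c) Take a flow pair as in (R1), and let $c=V(Y)$. By (b), $\ov\nu(\psi)\le\ov V(\psi)/3\le2c/3$. Hence $\sigma(Y)=O(c)$ and, by (H1), the $Y'$-component of $\tilde f$ is $O(c)$. Consider the curve $s\mapsto\Theta_\omega(Y+s\tilde f)$. Its velocity differs from $\tilde f$ by $((\nabla\sigma\cdot\tilde f)\omega',0)=O(\delta'c)$. For small $\delta'$, and for small $s\ge0$ uniformly in $\omega$, this difference lies in $B_{c/2}$, and so does the displacement of the curve from $Y$. By (P2), the curve can be appended to any path that ends at $\Theta_\omega Y$ with level at least $c$. Therefore
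\[
V_0(\Theta_\omega(Y+s\tilde f))\le e^{-\lambda s}\max\{c,V_0(\Theta_\omega Y)\}.
\]
Since $H$ is nondecreasing and vanishes on $[0,1]$, we get $\Phi(Y+s\tilde f,e^{-\lambda s}c)\le\Phi(Y,c)\le1$. Thus $V(Y+s\tilde f)\le e^{-\lambda s}V(Y)$ for small $s\ge0$, which gives (R1).

Take a jump pair with $\ov V(\psi)\le c_+$. Let $c=\max\{c_-,\ov V(\psi)\}$, or any $c>0$ if this is zero. Then $\ov\nu(\psi)\le c/3$, and $\sigma(Y)$ and $\sigma(\tilde g)$ are $O(c)$ by (H1). By (P3), a jump to $\Theta_\omega\tilde g$ can be appended to any path that ends at $\Theta_\omega Y$ with level at least $c$. Also $e^{-\lambda}c>c_*$. As before, $\Phi(\tilde g,e^{-\lambda}c)\le\Phi(Y,c)\le1$. So $V(\tilde g)\le e^{-\lambda}c$, which gives (R2).
\end{proof}

Multiplying by a smooth cutoff in the timers extends $V$ to $\R^{n+m}$ without changing it near $\R^n\times Z$. We do so from now on.

\subsection{Necessary and sufficient conditions for compact sets}

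In the next theorem we take $\xi=x$. No growth condition is imposed.

\begin{thm}\label{thm:range}
Let $\Hy$ satisfy Assumption~\ref{as:reg} and let $\W$ be compact. Then $\W$ is $\KL$ pre-asymptotically stable if and only if both of the following hold:
\begin{itemize}
\item[(i)] for each $T>0$ there is $\alpha\in\K_\infty$ such that every solution obeys $|x(t,j)|_\W\le\alpha(\|\AD_{[0,0]}x\|_\W)$ for $0\le t+j\le T$;
\item[(ii)] for all $r,R>0$, the filter $\Sigma_N$ admits a smooth Razumikhin function of range $(r,R)$ for all sufficiently large $N$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose (i) and (ii) hold, and consider solutions with $\|\AD_{[0,0]}x\|_\W\le A$. By (i) and Assumption~\ref{as:reg}, there is $R=R(A)$ with $|x|,|\dot x|\le R$ for $0\le t+j\le P$. A solution longer than $P$ has a point with $t+j\in[P-1,P]$, and its memory at that point lies in the forward part. Apply Lemma~\ref{lem:comp} from there, with a function of range $(r,R)$. This bounds $x$ uniformly, and gives $|x|_\W\le r$ after a time that depends only on $r$ and $A$. Applying (i) up to that time, with $A=1$, gives uniform stability.

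Conversely, let $\beta$ be a $\KL$ bound. We may assume $\beta(s,0)\ge s$ and $r\le1$. Condition (i) is immediate. Put
\[
w:=\max_{x\in\W}|x|,\qquad c_*:=64\big(w+1+\beta(16R+w,0)\big),\qquad K:=5c_*/(2R).
\]
Then $K\ge32$, and $c/K\le16R$ for $c\in I$. By Assumption~\ref{as:reg}, (H1) holds for some $L\ge1$. Choose $T>0$ with $\beta(80Lc_*+w,T)\le r/4$.

If $\eps$ and $\eta$ are small enough, then for all $c\in I$ every perturbed solution with the bounds in (H2) ends with
\begin{equation}\label{eq:end}
|x|_\W\le\beta(\|x\|_{0,0}+w,\theta)+r/4 .
\end{equation}
Otherwise Lemma~\ref{lem:limit}, with $\Hy_i=\Hy$, would give a limit arc that violates the $\KL$ bound or, if its length is zero, the inequality $\beta(s,0)\ge s$. The right side of \eqref{eq:end} is at most $r/2$ if $\theta\ge T$. It is at most $\beta(16R+w,0)+1$ if $\|x\|_{0,0}\le c/K$. In both cases $|x|\le c_*/64$, so (H2) holds.

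Lemma~\ref{lem:V} now gives a smooth $V$ that satisfies the Razumikhin conditions between $2c_*$ and $6c_*$, with $|x|\le2c_*$ on $\{V\le6c_*\}$.

Let $V(Y)\le2c_*$. By \eqref{eq:sand}, some $\Theta_\omega Y$ ends a path with final level $5c_*$. As $c_0>10c_*$, this path is longer than $T_2$. By Lemma~\ref{lem:path}(a) and \eqref{eq:end}, it ends with $|x|_\W\le r/2$. The $x$-components of $Y$ and $\Theta_\omega Y$ differ by $O(\delta')$, which is at most $r/2$ for small $\delta'$. So $|x|_\W\le r$ at $Y$.

Finally, let $|\phi|,|\dot\phi|\le R$. Precede $\phi$ by $J$ jumps that leave its first value unchanged, and start the filter with $\nu_0=0$ and zero timers. By Lemma~\ref{lem:filter}, each point $Y$ of the resulting lift of $\phi$ ends a full run with $\nu\le R=10c_*/(4K)$. For small $\delta'$, we have $\Theta_\omega Y-Y\in B_{10c_*}$. So (P1) gives $V_0(\Theta_\omega Y)\le10c_*$, and $\ov V\le5c_*<c_+$ by \eqref{eq:sand}.
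\end{proof}

\begin{rem}
Condition (i) concerns bounded time intervals only. It is automatic when $\W=\{0\}$ and $\F$, $\G$ are bounded by a multiple of $\|\phi\|_\W$. In general, such finite-time bounds can fail for delay equations even when all solutions converge \cite{MH}.
\end{rem}

\subsection{Necessary and sufficient conditions by one global function}

In this subsection $\W=\{0\}\times\R^{n_2}$, so that $|x|_\W=|\xi|$.

\begin{assum}\label{as:lin}
The system ignores the past of $q$. There is $L\ge1$ such that each $(\phi,f)$ in the flow or jump graph has $|f_\xi|\le L\max|\phi_\xi|$, $|f_q|\le L$ and $|\phi_q(0,0)|\le L$.
\end{assum}

\begin{defn}
The set $\W$ is \emph{robustly exponentially stable with gain} $\gamma\ge1$ if there are $M,\mu>0$ and $\eta\in(0,1]$ such that, for all $d\ge0$, every $(d,\eta)$-solution obeys
\[
|\xi(t,j)|\le Me^{-\mu(t+j)}\|\xi\|_{0,0}+\gamma d\qquad(t+j\ge0).
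\]
\end{defn}

\begin{thm}\label{thm:gain}
Let Assumption~\ref{as:lin} hold, and let $\W$ be robustly exponentially stable with gain $\gamma$. For every
\[
N\ge2^{16}(\Delta+2)L\gamma ,
\]
the filter $\Sigma_N$ admits a global Razumikhin function with linear $p$, $\rho$ and $\alpha_3$. On $\R^n\times Z$ it lies between two positive multiples of $|Y'|^2$.
\end{thm}

\begin{proof}
Take $c_*=0$, $\eps=1/(128\gamma)$, $K=\max\{32,128M\}$, and $T>0$ with $2LMe^{-\mu T}\le1/128$. Then (H1), (H2) and the bound on $N$ in \eqref{eq:N} hold. By Lemma~\ref{lem:V}, \eqref{eq:up} and \eqref{eq:sand}, we have $3\nu\le V\le C\nu$ near $\R^n\times Z$, where $C$ denotes constants that may depend on $\delta$ and $\delta'$.

At $c=V(Y)>0$, the integrand $H(V_0(\Theta_\omega Y)/c)$ is therefore bounded uniformly in $Y$. Differentiating the kernel gives $|\nabla_Y\Phi|\le C(1+1/|Y'|)$. By \eqref{eq:dc}, $|\nabla V|\le C(1+|Y'|)$ for $Y'\ne0$. Hence $V^2$ is $C^1$, with zero gradient on $\{Y'=0\}$.

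The function $V^2$ satisfies (R1)--(R2) with $p(s)=4s$, $\alpha_3(s)=2\lambda s$ and $\rho(s)=e^{-2\lambda}s$, and $V^2\ge9|\xi|^2$. The lift of $\phi$ that starts from $z=0$ has $|Y'|\le C\|\phi\|_\W$, which gives $\alpha_2$.
\end{proof}

Robustness need not be assumed for a large class of systems. For $\ell>0$, let $\Hy^\ell$ be the system obtained by dividing $\phi_\xi$ and $f_\xi$ by $\ell$ in both graphs. We call $\Hy$ \emph{homogeneous} if $\Hy^\ell$ has the same graphs as $\Hy$ for all $\ell$. A \emph{limit at zero} is a system $\Hy^0$ that satisfies Assumptions~\ref{as:reg} and~\ref{as:lin} and whose graphs contain all limits of points of the corresponding graphs of $\Hy^{\ell_i}$ with $\ell_i\to0$. A \emph{limit at infinity} $\Hy^\infty$ is defined in the same way with $\ell_i\to\infty$. We say that $\Hy$ has \emph{stable limits} if these can be chosen so that all their complete solutions converge to $\W$.

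\begin{thm}\label{thm:iff}
Let $\Hy$ satisfy Assumptions~\ref{as:reg} and~\ref{as:lin}, and let it be homogeneous or have stable limits. The following are equivalent:
\begin{itemize}
\item[(i)] every complete solution converges to $\W$;
\item[(ii)] $\W$ is $\KL$ pre-asymptotically stable;
\item[(iii)] $\W$ is robustly exponentially stable with some gain;
\item[(iv)] $\Sigma_N$ admits a global Razumikhin function for all sufficiently large $N$.
\end{itemize}
\end{thm}

\begin{proof}
Theorems~\ref{thm:gain} and~\ref{thm:suff} give (iii)$\Rightarrow$(iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i). In the homogeneous case take $\Hy^0=\Hy^\infty=\Hy$. Then the complete solutions of $\Hy^\ell$ converge to $\W$ for every $\ell\in[0,\infty]$.

Along a $(d,\eta)$-solution, $|\dot\xi|$ and $|\xi^+|$ are at most $L(\|\xi\|_{t,j}+d)+d$. By Gronwall's inequality and $3L\le e^{2L}$,
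\begin{equation}\label{eq:growth}
\|\xi\|_{t,j}+d\le e^{2L(t+j)}(\|\xi\|_{0,0}+d).
\end{equation}

We claim that there are $T\ge1$ and $\eps\in(0,1]$ with the following property. For every $\ell>0$, each $(\eps\ell,\eps)$-solution of length at least $T$ with $\|\xi\|_{0,0}\le\ell$ has a point with $1\le t+j\le T$ and $\|\xi\|_{t,j}\le\ell/2$.

If not, take counterexamples with $T=i$, $\eps=1/i$ and scales $\ell_i$, and pass to a subsequence with $\ell_i\to\ell\in[0,\infty]$. Dividing $\xi$ by $\ell_i$ gives $(1/i,1/i)$-solutions of $\Hy^{\ell_i}$. Stop each at a point with $t+j\in[i-2,i-1]$, and restart it at a point with $t+j\in[P,P+1]$. By \eqref{eq:growth} and Assumption~\ref{as:lin}, Lemma~\ref{lem:limit} applies. Its limit is a complete solution of $\Hy^\ell$ with $|\xi|\ge1/2$ at arbitrarily late points. This contradiction proves the claim.

Given a $(d,\eps)$-solution, apply the claim repeatedly with $\ell=\max\{2^{-k}\|\xi\|_{0,0},d/\eps\}$ for $k=0,1,\dots$, and use \eqref{eq:growth} between the points obtained. (If $\ell=0$, then $\xi\equiv0$ by \eqref{eq:growth}.) This gives
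\[
|\xi(t,j)|\le e^{2LT}\big(2^{1-(t+j)/T}\|\xi\|_{0,0}+d/\eps+d\big),
\]
which is (iii).
\end{proof}

\begin{ex}[Delayed negative feedback]
Consider $\dot x(t)=-x(t-1)$, with $\Delta=1$, $\C$ the set of arcs without jumps, and $\D=\emptyset$. The origin is exponentially stable \cite{hale}, so Theorem~\ref{thm:iff} provides a global Razumikhin function. None exists with $m=0$. Indeed, let $x_*$ maximize $V$ on $[0,1]$, and let $\phi(s,0)=(1+s)x_*$ on $[-1,0]$. Then $\ov V(\phi)=V(x_*)>0$ and $\F(\phi)=\{0\}$, which contradicts (R1).
\end{ex}

\begin{rem}
Homogeneous systems include linear sampled-data and impulsive delay systems driven by a bounded timer, such as the two examples of \cite{LT}. For Assumption~\ref{as:reg} to hold, a value delayed by $r$ is read as any point in the convex hull of the values $\phi_\xi(-r,k)$ with $-r+k\ge-\Delta$. A nonlinear example with stable limits is a Lipschitz retarded equation, restricted to a closed ball, that is differentiable at the origin with an exponentially stable linearization. There $\Hy^0$ is the linearization, and $\Hy^\infty$ has only the zero solution.
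\end{rem}

\subsection{Sharpness of the conditions}

One would like a single global function for every stable system, and a filter whose size does not grow with $\gamma$. We show that neither is possible. The use of the Borsuk--Ulam theorem below follows the lower bounds for continuous nonlinear approximation in \cite{DHM}.

Let $\Delta=2$, $\xi=x=(x_0,x_1,x_2)\in\R^3$, $\W=\{0\}$ and $\D=\emptyset$. We omit the jump index. Let $Q:\R\to\R$ be locally Lipschitz with $0<sQ(s)\le s^2$ for $s\ne0$. The system $\Hy_Q$ is defined by
\begin{align*}
\C&:=\{\phi\in\MD\text{ without jumps}:\ \phi_2(0)=\phi_1(-1),\ |\phi_1(0)|,|\phi_2(0)|\le|\phi_0(0)|\},\\
\F(\phi)&:=\{f:\ f_0=-Q(\phi_0(0))+E(\phi),\ |f_1|,|f_2|\le|\phi_0(0)|\},
\end{align*}
where $E(\phi):=\max_{s\in[-1,0]}|\phi_2(s)-\phi_1(s-1)|$. It satisfies Assumptions~\ref{as:reg} and~\ref{as:lin} with $L=4$.

\begin{thm}\label{thm:sharp}
The origin is $\KL$ pre-asymptotically stable for every $\Hy_Q$. Moreover:
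\begin{itemize}
\item[(i)] If $Q(s)=\kappa s$ with $0<\kappa\le1$, the origin is robustly exponentially stable with gain $C/\kappa$, for an absolute constant $C$. Every filter that admits a global Razumikhin function has $m>1/(128\kappa)-1$ states.
\item[(ii)] If $Q(s)/s\to0$ as $s\to0^+$, or as $s\to\infty$, then no filter admits a global Razumikhin function.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Stability.} Along a solution of positive length, $x_2(t)=x_1(t-1)$ and $|x_1|,|x_2|\le|x_0|$ for $t\ge0$. Hence $\dot x_0=-Q(x_0)$ for $t\ge1$. With \eqref{eq:growth} on $[0,1]$, this gives a $\KL$ bound.

\emph{The gain.} Let $Q(s)=\kappa s$ and $\eta=\kappa/8$, and consider a $(d,\eta)$-solution. For $t\ge4$ put $S(t):=\max_{[t-4,t]}|x_0|$ and $e:=d+\eta(S(t)+2d)$. On $[t-4,t]$, the functions $x_1$ and $x_2$ have Lipschitz constant $S(t)+2d$. So a witness at a time $t'\in[t-1,t]$ has $|\phi_i(s)-x_i(t'+s)|\le e$ for $i=1,2$ and $s\in[-2,0]$. The constraint in $\C$ gives $|x_2(t')-x_1(t'-1)|\le2e$ on $[t-1,t]$. Thus a witness at time $t$ has $E(\phi)\le4e$, and
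\[
|\dot x_0(t)+\kappa x_0(t)|\le2d+4e\le7d+\kappa S(t)/2 .
\]
Halanay's inequality \cite{halanay}, applied to $|x_0|-14d/\kappa$, yields $|x_0(t)|\le S(4)e^{-\mu(t-4)}+14d/\kappa$ for some $\mu=\mu(\kappa)>0$. Together with \eqref{eq:growth} on $[0,4]$ and $|x_1|,|x_2|\le|x_0|+2d$, this gives the gain $C/\kappa$.

\emph{The lower bound.} Let $V$ be a global Razumikhin function for a filter with $m$ states, and let $c>0$. By Lemma~\ref{lem:comp}, the bound $\ov V\le c$ persists along lifted solutions. Let $\mathcal S_c$ be the set of $A>0$ for which there is a run $(\phi,\zeta)$ on $[-2,0]$ with $\ov V\le c$, $\phi_1=\phi_2=0$ and $\phi_0(0)=A$. Then $\mathcal S_c\subseteq(0,\alpha_1^{-1}(c)]$. We claim that if $A\in\mathcal S_c$ and
\begin{equation}\label{eq:Q}
Q(s)\le\frac{s}{128(m+1)}\qquad\text{on }[A/2,2A],
\end{equation}
then $\mathcal S_c$ contains a number that is at least $A+\vartheta/2$, where $\vartheta:=A/(8(m+1))$. Note that \eqref{eq:Q} gives $Q\le\vartheta/8$ on $[A/2,2A]$.

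Divide $[1/2,1]$ into $m+1$ equal intervals, and place on each a symmetric tent function of height $\vartheta$. Its slopes are $\pm A/2$. For $\omega$ on the boundary of $[-1,1]^{m+1}$, let $w_\omega$ be the combination of the tents with coefficients $\omega$. Then $\max|w_\omega|=\vartheta$ and $w_{-\omega}=-w_\omega$. Continue the given run on $[0,2]$ by
\[
\dot x_0=-Q(x_0),\qquad x_1(t)=w_\omega(t),\qquad x_2(t)=w_\omega(t-1).
\]
Since $x_0\ge A/2$ and $E=0$, this is a lifted solution, so $V\le c$ along it. The state $x(1)$ does not depend on $\omega$, and $z(1)\in\R^m$ depends continuously on $\omega$. By the Borsuk--Ulam theorem, some $\omega$ and $-\omega$ give the same $z(1)$.

Follow the run for $\omega$ on $[0,1]$ and the run for $-\omega$ on $[1,2]$. The result is a run with $\ov V\le c$, whose $x$-component is an element of $\C$ when restarted at $t=2$. Continue it on $[2,4]$ by the solution with $x_1=x_2=0$, along which again $V\le c$. Now $x_2(t)-x_1(t-1)$ equals $-2w_\omega(t-1)$ on $[1,2]$ and vanishes on $[2,4]$. Hence $E=2\vartheta$ on $[2,5/2]$, $E\le2\vartheta$ on $[5/2,3]$, and $E=0$ on $[3,4]$. It follows that $x_0$ stays in $[A-\vartheta/2,A+2\vartheta]\subseteq[A/2,2A]$ on $[0,4]$, and
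\[
x_0(4)\ge A+\vartheta-4\cdot\vartheta/8=A+\vartheta/2 .
\]
The run on $[2,4]$ shows that $x_0(4)\in\mathcal S_c$, which proves the claim.

The constant arc $(A,0,0)$ shows that $A\in\mathcal S_c$ for $c=\alpha_2(A)$. If \eqref{eq:Q} held for every element of $\mathcal S_c\cap[A,\infty)$, the claim would make $\mathcal S_c$ unbounded, which is impossible. In (i), this would happen for any $A$ if $m+1\le1/(128\kappa)$. In (ii), it would happen for $A$ sufficiently small or sufficiently large, respectively.
\end{proof}

\begin{rem}
For $n=3$, $\Delta=2$ and $L=4$, Theorems~\ref{thm:gain} and~\ref{thm:sharp}(i) show that the number of filter states needed in the worst case is of order exactly $\gamma$. The choices $Q(s)=s^3/(1+s^2)$ and $Q(s)=s/(1+s^2)$ show that neither of the two limits can be omitted from Theorem~\ref{thm:iff}. For the second choice, the proof uses only that $x$ is bounded on $\{V\le c\}$. So a fixed filter admits no function of range $(r,R)$ once $R$ is large, and $N$ must be allowed to depend on the range in Theorem~\ref{thm:range}.
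\end{rem}

\section{Conclusions}

The Razumikhin conditions for hybrid systems with memory become necessary as well as sufficient after a finite-dimensional filter is appended to the state. One explicit family of filters serves all systems. Under Assumption~\ref{as:reg}, it gives a function for each range of amplitudes around a stable compact set. For homogeneous systems and systems with stable limits, it gives one global function. The filter size has the optimal order in the robustness gain, and a global function need not exist for general stable systems. The functions are obtained from reachable sets, and their efficient computation is not addressed here.

\end{document}
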